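# Trimming by a translate: a short proof of Mukherjee's profile estimates and an answer to Gromov's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, with the same constants, of Mukherjee's estimates for the isoperimetric profiles of infinite vertex-transitive graphs. It uses one operation: deleting from a set its intersection with a translate. The same operation, combined with an averaging argument, shows that the exact edge profile of such a graph of degree Δ is at most 2Δ+9 times its monotone minorant. This answers Gromov's question for all infinite finitely generated groups.

## 1. Introduction

Throughout, $X$ is an infinite connected vertex-transitive graph of finite degree $\Delta\ge2$. For a finite vertex set $A$, let $B(A)$ be the number of edges leaving $A$. Put
$$
I_E(n)=\min_{|A|=n}B(A),\qquad a(n)=\min_{n\le |A|<\infty}B(A),\qquad j(n)=\max_{0<|A|\le n}\frac{|A|}{B(A)}.
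$$
In particular $I_E(0)=a(0)=0$.

Gromov [5, p. 501] asked whether $I_E(n)/a(n)$ is bounded on every infinite Cayley graph. The question is also stated with vertex boundaries, which differ from $B$ by a factor of at most $\Delta$.

### Previous results

The best general result I know is the main theorem of Mukherjee [7].

**Theorem 1** ([7, Theorem A]). *For integers $1\le u\le v$ and $n\ge1$,*
$$
j(v)\le\Delta\frac vu\,j(u),\qquad
\frac n{\Delta j(n)}\le a(n)\le\frac{2n}{j(n)},\qquad
I_E(n)\le\Delta\sum_{k\ge0}a(\lfloor n/2^k\rfloor).
$$

This gives $I_E(n)/a(n)=O(\log n)$. For groups of exponential growth, [7] obtains $O(\log\log n)$. It proves boundedness, and constructs nested exhaustions, for several classes of groups. The principal ones are wreath products (Theorem B there) and groups with a Schreier graph satisfying a condition on rays (Theorem C there). For groups of polynomial growth of degree greater than one, the ratio tends to $1$ [8]. These papers leave the general question open.

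### What is new

**A simpler proof of Theorem 1 (Section 2).** The proof in [7] uses edge atoms, following [6]. It chooses an extremal set, applies both submodularity and posimodularity, and distinguishes three cases, one of which is a block of imprimitivity.

We replace this with one observation: a set with an interior vertex meets two disjoint translates of itself. No atoms, blocks or submodularity are needed. The final deduction of the four inequalities is routine and follows [7].

**A general theorem in place of the special classes (Section 3).**

**Theorem 2.** *Put $K=2\Delta+9$.*

*(i) Every finite $A\subset X$ has an ordering whose initial segments $P$ all satisfy $B(P)\le K\,B(A)$. Consequently $I_E(n)\le K\,a(n)$ for all $n$.*

*(ii) There are a constant $C$ and an enumeration of $X$ whose first $n$ vertices $W_n$ satisfy $B(W_n)\le C\,a(n)$ for all $n$. If $X$ is amenable, $(W_n)$ is a Følner sequence.*

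The linear dependence on $\Delta$ is necessary. The Cartesian product of $\mathbb Z$ with the complete graph on $2n$ vertices has $\Delta=2n+1$, $a(n)\le4n$ and $I_E(n)\ge n(n+2)$. Its ratio therefore exceeds $\Delta/8$.

Theorem 2 contains Theorems B and C of [7], apart from one asymptotic formula and one explicit constant. Section 4 proves these two points, so all three theorems are recovered in full. The proofs of Theorems B and C in [7] use Erschler's theorem [4], the product-profile theorem [3], a summability criterion, passage to finite-index subgroups, and the classification of groups of linear growth. None of these is used here.

## 2. Proof of Theorem 1

Vertex sets are finite from now on. A *translate* of a set is its image under an automorphism. Every set has a translate disjoint from any given set.

The boundary of a union, intersection or difference of two sets is at most the sum of their boundaries. Moreover,
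$$
B(U\setminus V)+B(V\setminus U)\le B(U)+B(V). \tag{1}
$$
Indeed, an edge counted on the left is counted on the right. An edge counted twice on the left joins $U\setminus V$ to $V\setminus U$, so it is counted twice on the right.

An *overlap* of $A$ is a nonempty set $T=A\cap gA$, where $g$ is an automorphism. Its translate $g^{-1}T=A\cap g^{-1}A$ is also an overlap. Applied to $A$ and $gA$, inequality (1) reads
$$
B(A\setminus T)+B(A\setminus g^{-1}T)\le2B(A).
$$
This proves the following rule.

**Trimming rule.** *Given an overlap of $A$, one can delete it, or a translate of it contained in $A$, without increasing the boundary.*

**Lemma 3.** *If $B(A)<|A|$, then $A$ has an overlap with at most $|A|/2$ vertices.*

*Proof.* Some $x_0\in A$ has all its neighbours in $A$. Take a path $x_0,x_1,\dots$ going to infinity. Put $A_0=A$, and for $i\ge1$ let $A_i$ be the image of $A$ under an automorphism sending $x_0$ to $x_i$. Then $A_i$ and $A_{i+1}$ both contain $x_i$.

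Let $A_{i+1}$ be the first of these sets that is disjoint from $A_0$. Then $A_i$ meets the two disjoint sets $A_0$ and $A_{i+1}$, so it meets one of them in at most half of its vertices. Translate $A_i$ back to $A$. ∎

*Proof of Theorem 1.* For every $n\ge1$ there is a set $Q$ with
$$
\frac n2<|Q|\le n,\qquad \frac{B(Q)}{|Q|}\le\frac{\Delta a(n)}n. \tag{2}
$$
If $a(n)\ge n$, any $n$-point set will do. Otherwise, start from a set attaining $a(n)$. While more than $n$ vertices remain, trim an overlap given by Lemma 3. Each step keeps at least half of the vertices and does not increase the boundary. We end with $n/2<|Q|\le n$ and $B(Q)\le a(n)$, which gives (2) because $\Delta\ge2$.

The four inequalities now follow.

- By (2), $j(n)\ge n/(\Delta a(n))$.
- If $u\le|F|\le v$, then $|F|/B(F)\le v/a(u)\le\Delta(v/u)j(u)$. Smaller sets have ratio at most $j(u)$. This bounds $j(v)$.
- If $F$ attains $j(n)$, then $\lceil n/|F|\rceil\le2n/|F|$ disjoint translates of $F$ show that $a(n)\le2n/j(n)$.
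- Add to $Q$ a disjoint translate of a set attaining $I_E(r)$, where $r=n-|Q|<n/2$. This gives $I_E(n)\le\Delta a(n)+I_E(r)$. Iterating, and using that $a$ is nondecreasing, gives the dyadic sum. ∎

## 3. Proof of Theorem 2

If some overlap of $A$ has noticeably smaller boundary than $A$, we trim it and use induction. Otherwise few translates of $A$ meet $A$. In that case we cover $A$ by two sets that can be slid away in small steps.

Sliding sets with small left and right boundaries appears in [7, §11], and averaging over translates appears in [7, §5.2]. The sets we slide are the symmetry sets of additive combinatorics; see [10].

### Two standard lemmas

The first lemma is a form of the fact that amenable transitive graphs are unimodular [9]. For a Cayley graph it is immediate: take the group itself with counting measure.

**Lemma 4.** *If some set $A$ has $B(A)<|A|$, there is a group $G$ of automorphisms with a left-invariant measure $\mu$ such that*
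$$
\mu\{g:gx=y\}=1\qquad\text{for all vertices }x,y. \tag{3}
$$

*Proof.* The group $G=\operatorname{Aut}(X)$ is locally compact, with compact open vertex stabilizers $G_x$. Let $\mu$ be a left Haar measure.

For adjacent $x,y$, the orbit of $(x,y)$ is a directed graph on $X$. It has constant outdegree $p=[G_x:G_x\cap G_y]$ and constant indegree $q=[G_y:G_x\cap G_y]$. Comparing the arcs with tail in $A$ to those with head in $A$ gives $|p-q|\,|A|\le B(A)$. Hence $p=q$ and $\mu(G_x)=\mu(G_y)$.

By connectivity all stabilizers have the same measure, which we normalize to $1$. The set in (3) is a left coset of $G_x$. ∎

The second lemma is the monotonicity argument of Bienstock and Seymour [2].

**Lemma 5.** *Let $\varnothing=Z_0,Z_1,\dots,Z_\ell=A$ be subsets of $A$ with $B(Z_i)\le L$ and $|Z_i\setminus Z_{i-1}|\le k$. Then $A$ has an ordering whose initial segments have boundary at most $L+\Delta k/2$.*

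*Proof.* Among such sequences, minimize first $\sum B(Z_i)$ and then $\sum|Z_i|$. Fix $1<i<\ell$. The conditions on differences are preserved if we replace $Z_i$ by $Z_{i-1}\cup Z_i$, or if we replace $Z_{i-1}$ by $Z_{i-1}\cap Z_i$.

The first replacement shows that $B(Z_{i-1}\cup Z_i)\ge B(Z_i)$. The inequality $B(U\cup V)+B(U\cap V)\le B(U)+B(V)$, checked edge by edge like (1), then gives $B(Z_{i-1}\cap Z_i)\le B(Z_{i-1})$. The second replacement now shows that $Z_{i-1}\subset Z_i$.

List the successive differences in any order. Every initial segment differs from some $Z_i$ in at most $k/2$ vertices, and each vertex changes the boundary by at most $\Delta$. ∎

### Proof of (i)

We use induction on $m=|A|$. Put $b=B(A)$. If $b\ge m$, every ordering works, since $B(P)\le\Delta m$. So assume $b<m$, and take $G$ and $\mu$ from Lemma 4.

**Case 1: some overlap $T$ has $B(T)\le 8b/9$.** By the trimming rule we may assume that $B(A\setminus T)\le b$. Both $T$ and $A\setminus T$ are proper subsets of $A$. Order each by induction, and list $A\setminus T$ first. Since $K\ge9$, every initial segment has boundary at most
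$$
\max\{Kb,\ b+8Kb/9\}=Kb.
$$

**Case 2: every overlap has boundary greater than $8b/9$.** Put
$$
E_x=\{g\in G:x\in gA\},\qquad \psi(x,y)=\mu(E_x\cap E_y).
$$
By (3), $\mu(E_x)=m$. The function $\psi$ is symmetric and $G$-invariant. It vanishes when the distance from $x$ to $y$ exceeds the diameter of $A$ in $X$.

*Step 1: among any three vertices of $A$, some pair has $\psi\ge m/4$.*

For $x\in A$, let $d(x)$ be its number of neighbours outside $A$. A vertex $y=gx$ of $A\cap gA$ has at most $d(x)+d(y)$ neighbours outside $A\cap gA$. By (3),
$$
\int_G B(A\cap gA)\,d\mu(g)\le\sum_{x,y\in A}\bigl(d(x)+d(y)\bigr)=2mb.
$$
The integrand exceeds $8b/9$ on $\bigcup_{x\in A}E_x$, so this union has measure at most $9m/4$. For $x,y,z\in A$, inclusion–exclusion gives
$$
3m-\psi(x,y)-\psi(x,z)-\psi(y,z)\le 9m/4,
$$
which proves the claim.

*Step 2: two sets of boundary at most $4b$ cover $A$.*

Fix a vertex $o$. Since $\psi(o,\cdot)=\int_{E_o}\mathbf 1_{gA}\,d\mu(g)$, we have
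$$
\int_0^\infty B\bigl(\{y:\psi(o,y)>t\}\bigr)\,dt
=\sum_{\text{edges }yz}|\psi(o,y)-\psi(o,z)|\le mb.
$$
Choose $t\in(0,m/4)$ at which the integrand is at most $4b$, and define
$$
S_x=\{y:\psi(x,y)>t\}.
$$
These finite sets are translates of one another, so $B(S_x)\le4b$ for every $x$.

Pick $x\in A$. If $A\subset S_x$, put $y=x$. Otherwise pick $y\in A\setminus S_x$. Then $\psi(x,y)<m/4$, so Step 1 puts every $z\in A$ in $S_x$ or $S_y$. In both cases $A\subset S_x\cup S_y$.

*Step 3: $|S_v\setminus S_{v'}|\le4b$ whenever $v\sim v'$.*

This is an instance of mass transport [1]. Let $f(v,w)$ count the neighbours $v'$ of $v$ with $w\in S_v\setminus S_{v'}$. By symmetry of $\psi$, this condition says that $v\in S_w$ and $v'\notin S_w$. The function $f$ is $G$-invariant, so (3) gives
$$
\sum_{v'\sim v}|S_v\setminus S_{v'}|
=\sum_w f(v,w)
=\int f(v,gv)\,d\mu
=\int f(g^{-1}v,v)\,d\mu
=\sum_w f(w,v)=B(S_v).
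$$

*Step 4: slide the two sets away.*

Move $x$ along a path until $S_x$ misses $A$, and then do the same with $y$. The set $A\cap(S_x\cup S_y)$ starts as $A$ and ends empty. Its boundary is always at most $b+4b+4b=9b$, and it loses at most $4b$ vertices at each step. Lemma 5, applied to the reversed sequence, gives an ordering with bound $9b+2\Delta b=Kb$.

This completes the induction. The first $n$ vertices of a set attaining $a(n)$ show that $I_E(n)\le Ka(n)$. ∎

### Proof of (ii)

We construct finite sets $\varnothing=V_0\subset V_1\subset\cdots$ exhausting $X$, and list each difference $V_{k+1}\setminus V_k$ in the order given by (i). For $|V_k|<n\le|V_{k+1}|$, this gives
$$
B(W_n)\le B(V_k)+K\bigl(B(V_k)+B(V_{k+1})\bigr). \tag{4}
$$
Write $X=\{x_1,x_2,\dots\}$.

Suppose first that $a$ is unbounded. We use dyadic thresholds, as in [7]. Let $A_k$ be a largest set with $B(A_k)<2^k$, and put $V_k=\bigcup_{i=1}^k(A_i\cup\{x_i\})$. Then $B(V_k)\le(2+\Delta)2^k$, while $a(n)\ge2^k$ for $n>|V_k|$. So the right side of (4) is $O(a(n))$.

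Suppose next that $a\le b$. There are arbitrarily large sets with boundary at most $b$. For fixed $R$, only boundedly many of their vertices lie within distance $R$ of the complement, so these sets contain arbitrarily large balls. By transitivity, we can choose $V_k\supset V_{k-1}\cup\{x_k\}$ with $B(V_k)\le b$. Then (4) is bounded, while $a(n)\ge1$ for $n\geq1$.

If $X$ is amenable, then $j(n)\to\infty$, and Theorem 1 gives $B(W_n)/n\le2C/j(n)\to0$. ∎

## 4. The remaining assertions of Theorems B and C

Cayley graphs here join $g$ to $gs$, where $s$ ranges over a finite symmetric generating set not containing the identity.

### Wreath products

Theorem B of [7] asserts Gromov's comparison and the nested exhaustion for infinite restricted wreath products of two nontrivial finitely generated groups. Both follow from Theorem 2.

It also asserts the formula below, for amenable $H$, by appeal to Erschler's theorem [4]. We prove the formula directly, using the entropy argument familiar from the edge-isoperimetric inequality on the cube.

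**Proposition 6.** *Let $W=\Gamma\wr H$, where $2\le|\Gamma|<\infty$ and $H$ is infinite and finitely generated. For large $n$,*
$$
I_E^W(n)\asymp a_W(n)\asymp \frac n{j_H(\lfloor\log n\rfloor)}.
$$

*Proof.* Changing generators changes $B$ by a bounded factor, so we use the standard ones. An element of $W$ is a pair $(f,h)$, with $f:H\to\Gamma$ finitely supported and $h\in H$. A *move* replaces $h$ by a neighbour, and a *switch* changes $f(h)$.

By Theorems 1 and 2, it suffices to prove
$$
j_H\Bigl(\Bigl\lfloor\frac{\log n}{\log(2|\Gamma|)}\Bigr\rfloor\Bigr)\le j_W(n)\le3j_H(k)+2,
\qquad k=\lceil2\log_2n\rceil.
$$

For finite nonempty $E\subset H$, the set $\{(f,h):\operatorname{supp}f\subset E,\ h\in E\}$ has at most $(2|\Gamma|)^{|E|}$ elements. It has the same ratio of size to boundary as $E$. This gives the lower bound.

For the upper bound, let $0<|F|\le n$. Put $F_f=\{h:(f,h)\in F\}$ and $\mathcal C=\{f:|F_f|>k\}$. Let $F'$ be the part of $F$ with $f\in\mathcal C$, and let $F''$ be the rest. Counting move edges gives $|F''|\le j_H(k)B(F)$. We may therefore assume that $\mathcal C$ is nonempty.

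Fix a switch $s$. If $(f,h)\in F'\cap F's$, then another member of $\mathcal C$ differs from $f$ only at $h$. For uniformly random $f\in\mathcal C$, the chain rule for Shannon entropy therefore gives
$$
\frac{|F'\cap F's|}{|\mathcal C|}
\le\sum_h\operatorname{Ent}\bigl(f(h)\,\big|\,f|_{H\setminus\{h\}}\bigr)
\le\log_2|\mathcal C|\le\frac k2.
$$
Only finitely many terms are nonzero. Since $k|\mathcal C|\le|F'|$, it follows that
$$
|F'|/2\le|F's\setminus F'|\le B(F)+|F''|.
$$
Hence $|F|\le3|F''|+2B(F)\le(3j_H(k)+2)B(F)$. ∎

### Rays

Let an infinite finitely generated group $G$ act transitively on the right on an infinite set $\Omega$. Theorem C of [7] assumes the following condition on the simple Schreier graph, with a constant $c$.

Every finite nonempty $Y\subset\Omega$ has an ordering $y_1,\dots,y_m$ such that, for each $r$, one can choose a ray from every vertex of
$$
D_r=\{y_r\}\cup\{y_i:i<r,\ y_i\sim y_l\text{ for some }l\ge r\}
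$$
with each edge on at most $c$ of these rays.

Its conclusion is Theorem 2 for the Cayley graph of $G$, with $1+\Delta c$ in place of $K$. Only this constant remains to be checked. For completeness we include Mukherjee's count.

Fix $\omega\in\Omega$ and a finite nonempty $F\subset G$. Order $Y=\omega F$ as above, and list $F$ fibre by fibre under $u\mapsto\omega u$. Suppose an initial segment $P$ ends in the fibre over $y_r$. Every edge from $P$ to $F\setminus P$ starts at some $u\in F$ with $\omega u\in D_r$.

Label the edges of each chosen ray by generators. From each such $u$, follow the labels of the ray from $\omega u$ until the path first leaves $F$. A given exit edge projects to an edge lying on at most $c$ rays. The exit edge and the ray together determine $u$, by reading the labels backwards. So there are at most $cB(F)$ such vertices $u$, and
$$
B(P)\le B(F)+\Delta cB(F).
$$
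As before, this gives $I_E(n)\le(1+\Delta c)a(n)$. ∎

## References

1. I. Benjamini, R. Lyons, Y. Peres and O. Schramm, *Group-invariant percolation on graphs*, Geom. Funct. Anal. 9 (1999), 29–66.
2. D. Bienstock and P. Seymour, *Monotonicity in graph searching*, J. Algorithms 12 (1991), 239–245.
3. T. Coulhon, A. Grigor'yan and D. Levin, *On isoperimetric profiles of product spaces*, Comm. Anal. Geom. 11 (2003), 85–120.
4. A. Erschler, *On isoperimetric profiles of finitely generated groups*, Geom. Dedicata 100 (2003), 157–171.
5. M. Gromov, *Entropy and isoperimetry for linear and non-linear group actions*, Groups Geom. Dyn. 2 (2008), 499–593.
6. Y. O. Hamidoune, A. S. Lladó, O. Serra and R. Tindell, *On isoperimetric connectivity in vertex-transitive graphs*, SIAM J. Discrete Math. 13 (2000), 139–144.
7. M. Mukherjee, *Exact versus monotone isoperimetric profiles of finitely generated groups*, arXiv:2509.22260.
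8. M. Mukherjee, *Sharp isoperimetry in groups of polynomial growth*, arXiv:2611.09443.
9. P. M. Soardi and W. Woess, *Amenability, unimodularity, and the spectral radius of random walks on infinite graphs*, Math. Z. 205 (1990), 471–486.
10. T. Tao, *Product set estimates for non-commutative groups*, Combinatorica 28 (2008), 547–594.
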